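\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,array,enumerate}

\newcommand{\class}{\mathscr{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Counting $A_1$-subgroups]{Counting the $A_1$-subgroups containing a unipotent element in a simple algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group over an algebraically closed field of characteristic $p>0$, and let $u\in G$ have order $p$. With no restriction on $p$, we determine the number of conjugacy classes of $A_1$-subgroups of $G$ containing $u$. It is always $0$, $1$, $2$, $3$ or infinite. This settles the bad characteristic case of the unicity problem studied by Pengelly and Testerman. In good characteristic we also give a criterion for unicity in terms of the weighted Dynkin diagram of $u$, and we describe all $A_1$-subgroups containing $u$ when $2p-2$ is not a weight of the associated grading.
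\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a simple algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with Lie algebra $\g$. By an \emph{$A_1$-subgroup} we mean a closed subgroup isomorphic to $\SL_2(k)$ or $\PGL_2(k)$. For $u\in G$ of order $p$, let $\nu(u)$ be the number of $G$-conjugacy classes of $A_1$-subgroups having a member which contains $u$. Our purpose is to compute $\nu(u)$ for all $G$, $p$ and $u$.

In characteristic $0$, the theorems of Jacobson--Morozov and Kostant \cite{Kos} place each non-identity unipotent element in exactly one class of $A_1$-subgroups. For Lie algebras in positive characteristic, the extent to which unicity of $\slt$-triples survives has been determined by Goodwin--Pengelly \cite{GP} and Goodwin--Pengelly--Stewart--Thomas \cite{GPST}.

For groups, existence is known: by Testerman \cite{Te} and Proud--Saxl--Testerman \cite{PST}, we have $\nu(u)\geq1$ except for one class in $G_2$ when $p=3$. Call a non-trivial homomorphism $\SL_2(k)\to G$, or its image, \emph{good} if its weights on $\g$ are at most $2p-2$. When $p$ is a good prime, Seitz \cite{Se} showed that $u$ lies in a good $A_1$-subgroup, unique up to conjugacy. Again for good primes, Pengelly and Testerman \cite{PT} classified the elements with $\nu(u)=1$. They left bad primes open, as their method requires a classification of the non-$G$-completely reducible $A_1$-subgroups of the exceptional groups.

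We begin with the classical groups. Here $J_a$ is a Jordan block of size $a$ on the natural module.

\begin{thm}\label{t:classical}
Let $G$ be of type $A_n$ $(n\geq1)$, $B_n$ $(n\geq3)$, $C_n$ $(n\geq2)$ or $D_n$ $(n\geq4)$, and let $u\in G$ have order $p$. If $u$ appears in Table $\ref{tab:cl}$, then $\nu(u)$ is as given there. Otherwise $\nu(u)=\infty$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|c|}
\hline
$p$ & $G$ & $u$ & $\nu(u)$\\
\hline\hline
odd & $A_n$ & $(J_a+J_1^r)$, $2\leq a\leq p$, with $r=0$ if $a\in\{3,p\}$ & 1\\
 & & $(J_p+J_1^r)$, $p\geq5$, $r\geq1$ & 3\\
 & $C_n$ & $(J_a+J_1^r)$, $a$ even, $a<p$ & 1\\
 & & $(J_a^2+J_1^r)$, $a$ odd, $3\leq a<p$, with $r=0$ if $a=3$ & 1\\
 & $B_n$, $D_n$ & $(J_a+J_1^r)$, $a$ odd, $5\leq a\leq p$ & 1\\
 & & $(J_a^2+J_1^r)$, $a$ even, $a<p$ & 1\\
\hline
2 & $A_1$, $C_n$ & long root element & 1\\
 & $B_n$, $C_2$ & short root element & 1\\
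 & $B_n$, $D_n$ & long root element & 2\\
 & $C_n$, $n\geq3$ & short root element & 2\\
 & $A_n$, $n\geq2$ & root element & 3\\
\hline
\end{tabular}
\caption{Finite values of $\nu(u)$ in classical groups}\label{tab:cl}
\end{table}

For good $p$, the rows with $\nu(u)=1$ are those of \cite[Theorem 1.1]{PT}, with one correction to the version cited here. The elements $(J_3^2+J_1^r)$ of type $C_n$ with $r\geq2$ are listed there, but they have $\nu(u)=\infty$. Indeed, they act as $(J_3+J_1)$ in a Levi subgroup $\GL_4(k)$, where they lie in the images of all the modules $L(1)\otimes L(p^j)$.

For exceptional groups we write $\class(u)$ for the label of the class of $u$, as recalled in \S\ref{sec:exc}.

\begin{thm}\label{t:exceptional}
Let $G$ be of exceptional type and let $u\in G$ have order $p$.
\begin{enumerate}[\rm(a)]
\item If $p=2$ and $u$ is a long root element, or a short root element of $F_4$, then $\nu(u)=2$.
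\item If $p$ is odd, $\class(u)$ is in Table $\ref{tab:ex}$, and $(G,p,\class(u))$ is neither $(F_4,3,\tilde A_2)$ nor $(E_7,7,A_6)$, then $\nu(u)=1$.
\item If $(G,p,\class(u))=(G_2,3,(\tilde A_1)_3)$, then $\nu(u)=0$.
\end{enumerate}
In all other cases $\nu(u)=\infty$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|}
\hline
$G$ & $\class(u)$\\
\hline\hline
\rule{0pt}{2.6ex}$G_2$ & $A_1,\tilde A_1,G_2$\\
$F_4$ & $A_1,\tilde A_2,B_2,B_3,C_3,F_4(a_1),F_4$\\
$E_6$ & $A_1,A_3,D_4,A_5,D_5,E_6(a_1),E_6$\\
$E_7$ & $A_1,A_3,D_4,(A_5)',(A_5)'',D_5,A_6,D_6,E_6(a_1),E_6,E_7(a_1),E_7$\\
$E_8$ & $A_1,A_3,D_4,A_5,D_5,D_6,E_6(a_1),E_6,A_7,D_7,E_7(a_1),E_7,$\\
 & $E_8(a_4),E_8(a_2),E_8(a_1),E_8$\\
\hline
\end{tabular}
\caption{The classes in Theorem \ref{t:exceptional}(b)}\label{tab:ex}
\end{table}

Part (c) is due to \cite{PST}, and for good $p$ part (b) is due to \cite{PT}. The infinite values all have the same cause. Call $u$ \emph{decomposable} if $u=u_1u_2$ for non-identity unipotent elements $u_1,u_2$ of two commuting $A_1$-subgroups.

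\begin{corol}\label{c:dec}
Let $u\in G$ have order $p$. If $u$ is decomposable then $\nu(u)=\infty$, and otherwise $\nu(u)\leq3$.
\end{corol}

In good characteristic, the lists for $\nu(u)=1$ can be replaced by a single condition. Let $d_i(u)$ be the number of roots of $G$ having weight $i$ for a good $A_1$-subgroup containing $u$. These numbers can be read off from the weighted Dynkin diagram of $u$. Write $\sigma$ for the standard Frobenius endomorphism of $\SL_2(k)$.

\begin{thm}\label{t:uniform}
Let $p$ be good for $G$ and let $u\in G$ have order $p$.
\begin{enumerate}[\rm(a)]
\item We have $\nu(u)=1$ if and only if $u$ is regular, or $d_2(u)-d_4(u)=1$ and $d_{2p-2}(u)=0$.
\item Suppose that $d_{2p-2}(u)=0$. Then the $A_1$-subgroups containing $u$ are exactly the images of the maps
\[
g\mapsto\theta_1(\sigma^{j_1}g)\cdots\theta_m(\sigma^{j_m}g)\qquad(j_i\geq0),
\]
where $\theta_1,\dots,\theta_m$ are good homomorphisms with pairwise commuting images, whose product is good and sends $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $u$. Moreover $m\leq d_2(u)-d_4(u)$.
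\end{enumerate}
\end{thm}

For classical $G$, the condition $d_{2p-2}(u)=0$ singles out the same partitions as the variety in \cite[Theorem 1.1]{GP}. It cannot be dropped from (b), as the Weyl module of highest weight $p$ shows in $\SL_{p+1}(k)$. Factorisations as in (b) were obtained for $G$-completely reducible subgroups by Liebeck--Seitz \cite{LS2} and McNinch--Testerman \cite{MT}. Here no complete reducibility is assumed.

The next statement is \cite[Corollary 1.3]{PT} when $p$ is good. We obtain it for all $p$.

\begin{corol}\label{c:Ru}
If $\nu(u)=1$, then $R_u(C_G(u))$ acts transitively on the set of $A_1$-subgroups containing $u$.
\end{corol}

Our proofs do not use the classifications of $A_1$-subgroups in \cite{LT,LiT,Th} on which \cite{PT} depends, nor the main theorems of \cite{PT}. Root elements are treated directly in \S\ref{sec:prelim}. In \S\ref{sec:tame} we give a case-free proof of Theorem \ref{t:uniform}(b), in a form which also applies to the one difficult class in bad characteristic, namely $A_3$ in $E_8$ with $p=5$. The classical and exceptional groups are then treated in \S\ref{sec:cl} and \S\ref{sec:exc}.

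\section{Notation and Preliminaries}\label{sec:prelim}

Put $S=\SL_2(k)$, $x(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $y(t)=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. For a homomorphism $\varphi:S\to G$, set
\[
u_\varphi=\varphi(x(1)),\qquad \tau_\varphi(t)=\varphi(\mathrm{diag}(t,t^{-1})),
\]
and let $(e_\varphi,h_\varphi,f_\varphi)$ be the image of the standard basis of $\slt$ under $d\varphi$. Two homomorphisms \emph{commute} if their images do, and their pointwise product is then a homomorphism. A non-trivial $\varphi$ can be written as $\theta\sigma^j$ with $d\theta\neq0$, and then $u_\varphi=u_\theta$. The non-identity unipotent elements of $S$ are all conjugate, so every $A_1$-subgroup containing $u$ is the image of some $\varphi$ with $u_\varphi=u$.

An isogeny of simple groups induces bijections on unipotent elements and on $A_1$-subgroups, and so preserves $\nu(u)$ and decomposability. This includes the special isogenies, which interchange long and short root elements in types $B_n$, $C_n$, $F_4$ for $p=2$ and in type $G_2$ for $p=3$. In simply laced types all roots are regarded as long.

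We write $L(c)$, $W(c)$ and $T(c)$ for the irreducible, Weyl and indecomposable tilting $S$-modules of highest weight $c$. These coincide for $c\leq p-1$. For $p\leq c\leq2p-2$, the module $T(c)$ has Weyl factors $W(c)$ and $W(2p-2-c)$ and socle $L(2p-2-c)$. As a restricted $\slt$-module it is the injective hull of this socle. Both $x(1)$ and the nilpotent basis vector $e$ of $\slt$ act on it as $J_p^2$, and $\ker e$ has weights $c$ and $2p-2-c$. See \cite[\S2]{Se} and \cite[II.E]{Ja1}. We also need the following result of Korhonen.

\begin{prop}[{\cite[\S5]{Ko}}]\label{p:Ko}
Let $M$ be a non-split extension of two irreducible $S$-modules, on which $x(1)$ has at most one Jordan block of size $p$. Then $M$ is a Frobenius twist of $W(c)$ or $W(c)^*$ with $p\leq c\leq2p-2$. On these modules $x(1)$ acts as $(J_p+J_{c-p+1})$.
\end{prop}

A unipotent element of a reductive group is \emph{distinguished} if it commutes with no non-central torus.

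\begin{prop}[{\cite{Te}, \cite[Lemmas 4.1, 4.2, Theorem 5.1]{PST}}]\label{p:PST}
Let $Y$ be a simple algebraic group and let $v\in Y$ have order $p$.
\begin{enumerate}[\rm(a)]
\item The element $v$ lies in an $A_1$-subgroup of $Y$ if and only if $(Y,p,\class(v))\neq(G_2,3,(\tilde A_1)_3)$.
\item Suppose that $p$ is bad for $Y$. Then $v$ is distinguished if and only if either $(Y,p)=(C_2,2)$ and $v$ is a product of two commuting long root elements from different root subgroups, or $(Y,p)=(G_2,3)$ and $\class(v)$ is $G_2(a_1)$ or $(\tilde A_1)_3$.
\end{enumerate}
\end{prop}

Consequently, an element of order $p$ is decomposable if it has non-trivial components in at least two simple factors of a semisimple subgroup, provided no factor has type $G_2$ when $p=3$. Now $u$ is distinguished in the Levi subgroup $L$ centralising a maximal torus of $C_G(u)$, and so has a non-trivial component in each simple factor of $L'$. Hence
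\begin{equation}\label{e:levi}
\text{if $u$ is not decomposable, then $L'$ is simple.}
\end{equation}

The construction in the next proof is that of \cite[Proposition 2.1]{PT}.

\begin{lemma}\label{l:dec}
If $u$ is decomposable then $\nu(u)=\infty$.
\end{lemma}

\begin{proof}
Choose commuting non-trivial homomorphisms $\varphi_1,\varphi_2$ with $u=u_{\varphi_1}u_{\varphi_2}$, and let $X_j$ be the image of $\varphi_1\cdot(\varphi_2\sigma^j)$. Then $u\in X_j$. The Lie algebras of $\varphi_1(S)$ and $\varphi_2(S)$ provide weights $a$ and $p^jb$ of this homomorphism on $\g$, where $a,b>0$ do not depend on $j$. So the ratio of the largest to the smallest positive weight on $\g$ tends to infinity with $j$. This ratio depends only on the conjugacy class of $X_j$.
\end{proof}

For odd $p$, the following goes back to Liebeck and Seitz \cite{LS1}; compare \cite[Proposition 2.2]{PT}. In characteristic $2$ unicity usually fails.

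\begin{prop}\label{p:root}
Let $u$ be a long root element. If $p$ is odd, or $G$ has type $A_1$ or $C_n$, then $\nu(u)=1$. If $p=2$, then $\nu(u)=3$ in type $A_n$ with $n\geq2$, and $\nu(u)=2$ in the remaining types.
\end{prop}

\begin{proof}
We take $G$ simply connected. If $p=2$ and $G$ is not of type $A_1$ or $C_n$, let $H\cong\SL_3(k)$ be a subsystem subgroup of type $A_2$ generated by long root subgroups. Otherwise let $H=\langle U_\alpha,U_{-\alpha}\rangle$ with $\alpha$ long. In either case $H$ is unique up to conjugacy. Let $\varphi$ satisfy $u_\varphi=u$, so that all non-identity unipotent elements of $\varphi(S)$ are long root elements.

We claim that $\varphi(S)$ lies in a conjugate of $H$. It is enough to prove this for $\varphi(\SL_2(q))$, where $q=p^{m!}$ and $m\geq3$. For then the elements conjugating these groups into $H$ form a descending chain of non-empty closed subsets of $G$, which has non-empty intersection, and the union of the groups $\SL_2(q)$ is dense in $S$.

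The normaliser of a long root subgroup is parabolic. So by the Bruhat decomposition, any pair of long root subgroups is conjugate to a pair $(U_\alpha,U_\beta)$, and it generates a unipotent group unless $\beta=-\alpha$. Let $\omega$ generate the field $\mathbb F_q$. If $p$ is odd, then $\SL_2(q)=\langle x(\omega),y(1)\rangle$ by Dickson's theorem \cite[Theorem 2.8.4]{Go}, and the claim follows.

Let $p=2$. The group $\langle x(1),x(\omega),y(1)\rangle$ contains a four-group, fixes no line, and has an element of trace $\omega$. By Dickson's list of subgroups it is $\SL_2(q)$. Let $a,a',b$ be the images of these three generators. We may assume that $a\in U_\alpha$ and $a'\in U_\beta$, with $\alpha,\beta$ long. As $a$ and $a'$ commute, the angle between $\alpha$ and $\beta$ is $0$, $\pi/3$ or $\pi/2$.

If the angle is $\pi/2$, the centraliser of the torus $(\ker\alpha\cap\ker\beta)^\circ$ has type $A_1A_1$ or $C_2$, and $aa'$ is distinguished in it by Proposition \ref{p:PST}(b). Thus $C_G(aa')$ has rank two less than $G$. This is impossible, since $aa'=\varphi(x(1+\omega))$ is a root element.

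So $\beta=\alpha$, or $\alpha$ and $\beta$ span a long subsystem of type $A_2$. Write $N_G(U_\alpha)=QM$, where $Q$ is the unipotent radical and $M$ is the Levi factor normalising $U_{-\alpha}$. As $\langle a,b\rangle$ is dihedral of order $6$, we have $b\in gU_{-\alpha}g^{-1}$ for some $g\in Q$. Since $[Q,Q]\subseteq U_\alpha$, the group $Q$ normalises $U_\alpha U_\beta$. Hence $a,a',b\in g\langle U_\alpha,U_\beta,U_{-\alpha}\rangle g^{-1}$, which proves the claim.

It remains to count the classes when $H=\SL_3(k)$ and $p=2$. Irreducible $S$-modules have dimension a power of $2$. So by Proposition \ref{p:Ko}, $H$ has three classes of $A_1$-subgroups, with representatives $X_0,X_+,X_-$ given by $L(1)\oplus L(0)$, $W(2)$ and $W(2)^*$. All of them contain root elements. As $X_0\cong\SL_2(k)$ and $X_\pm\cong\PGL_2(k)$, the first is not $G$-conjugate to the others. In type $A_n$, the groups $X_+$ and $X_-$ have fixed spaces of different dimensions on the natural module. In the other types $H$ lies in a subsystem subgroup of type $B_3$, $D_4$ or $G_2$, whose Weyl group contains $-1$. So $N_G(H)$ induces a graph automorphism on $H$, and this fuses $X_+$ and $X_-$.
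\end{proof}

\begin{prop}\label{p:two}
Theorems $\ref{t:classical}$ and $\ref{t:exceptional}$ hold for $p=2$, and every involution not listed in them is decomposable.
\end{prop}

\begin{proof}
Let $u$ be an involution which is not decomposable. By \eqref{e:levi} it is distinguished in a simple group $L'$. Proposition \ref{p:PST}(b) forces $L'$ to have type $A$, since the class in $C_2$ is decomposable. So $u$ is regular in $L'$, whence $L'$ has type $A_1$ and $u$ is a root element.

Proposition \ref{p:root} and the special isogenies give $\nu(u)$ for all root elements except the short ones in $G_2$. In $G_2$, consider the product of root elements for a long root and an orthogonal short root. It is a decomposable involution, so it is not a long root element, by Lemma \ref{l:dec} and Proposition \ref{p:root}. It is not distinguished either, and so it is a short root element. Lemma \ref{l:dec} completes the proof.
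\end{proof}

\section{Tame Homomorphisms}\label{sec:tame}

In this section $p$ is odd and $G$ is any connected reductive group. We call a non-trivial homomorphism $\psi:S\to G$ \emph{tame} if it makes $\g$ a tilting module with all weights at most $2p-3$. The image of $\theta\sigma^j$, where $d\theta\ne0$, has weight $2p^j$ on its own Lie algebra. Hence tame and good homomorphisms have non-zero differential.

When $\psi$ is fixed we omit it from the notation $\tau,e,h,f$, and put $\s=d\psi(\slt)$. We write $\g(i)$ for the weight spaces of $\tau$, and $\g^e$ for the centraliser of $e$ in $\g$, with $\g^e(i)=\g^e\cap\g(i)$. Let $P$ be the parabolic subgroup with Lie algebra $\g(\geq0)$ and Levi factor $C_G(\tau)$.

\begin{lemma}\label{l:basic}
Let $\psi$ be good and suppose that $\g$ is tilting for $\psi$.
\begin{enumerate}[\rm(a)]
\item We have $\g^e\subseteq\g(\geq0)$ and $\g^f\subseteq\g(\leq0)$. For $i\geq0$, $\dim\g^e(i)=\dim\g(i)-\dim\g(i+2)$.
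\item We have $\Lie C_G(e)=\g^e$ and $C_G(e)^\circ\subseteq P$. The closure of $G\cdot e$ is $G\cdot\g(\geq2)$, and the tangent space to $G\cdot f$ at $f$ is $[\g,f]$.
\item Every homomorphism of $\slt$-modules $L(2)\to\g$ is $S$-equivariant.
\item If $\psi$ is tame, then $\g^e(0)\cap[e,\g]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\g$ as a sum of modules $T(c)$. Parts (a) and (c) follow from the description of $\ker e$ and of the $\slt$-socle in \S\ref{sec:prelim}. If $\psi$ is tame, that description places $\g^e(0)$ in the sum of the trivial summands, which gives (d).

Since $P\cdot e\subseteq\g(\geq2)$, part (a) gives
\[
\dim C_P(e)\geq\dim\g(0)+\dim\g(1)=\dim\g^e\geq\dim C_G(e).
\]
So equality holds throughout. Therefore the orbit of $e$, which contains $f$, is separable, and $P\cdot e$ is dense in $\g(\geq2)$. Finally $G\cdot\g(\geq2)$ is closed because $G/P$ is complete.
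\end{proof}

\begin{lemma}\label{l:limit}
Let $\psi$ be tame and let $\theta:S\to G$ be a homomorphism. If $u_\theta$ lies in the closure of the class of $u_\psi$, then $e_\theta\in\overline{G\cdot e_\psi}$.
\end{lemma}

\begin{proof}
Embed $G$ in some $\GL(V)$, and let $Z$ be the sum of the $\tau$-weight spaces of $\mathrm{End}(V)$ of weight at least $2$. This is $P$-stable, so the cone $G\cdot Z$ is closed. We have $u_\psi-1\in Z$. For $t\neq0$ the element $\theta(x(t))$ is conjugate to $u_\theta$, and so $t^{-1}(\theta(x(t))-1)\in G\cdot Z$. This expression is a polynomial in $t$ with constant term $e_\theta$. Thus $e_\theta\in\g\cap G\cdot Z=G\cdot\g(\geq2)$, and Lemma \ref{l:basic}(b) applies.
\end{proof}

The first half of the next proof adapts Kostant's argument \cite{Kos}. Closely related conjugacy results for $\slt$-triples are proved in \cite{GP,GPST}.

\begin{prop}\label{p:rigid}
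Let $\psi$ be tame.
\begin{enumerate}[\rm(a)]
\item The group $C_G(\s)^\circ$ centralises $\psi(S)$.
\item Let $\varphi:S\to G$ be a homomorphism with $e_\varphi$ conjugate to $e_\psi$. Then $\varphi=\psi_0\cdot\varphi'$, where $\psi_0$ is conjugate to $\psi$ and commutes with $\varphi'$, and $d\psi_0=d\varphi$, $d\varphi'=0$.
\item If $\varphi$ in {\rm(b)} is also tame, then it is conjugate to $\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The group $C=C_G(\s)^\circ$ is normalised by $\psi(S)$, and $\Lie C\subseteq\g^e\cap\g^f\subseteq\g(0)$. So $\tau$ centralises $C$. The kernel of the action of $S$ on $C$ is then a normal subgroup containing a maximal torus, and hence is $S$.

(b) We may assume that $e_\varphi=e$. The identity component $N$ of the stabiliser of the line $ke$ is generated by the image of $\tau$ and $C_G(e)^\circ$. So $N\subseteq P$, and $N=R\rtimes C_N(\tau)$, where $R=N\cap R_u(P)$ centralises $e$. The image of $\tau_\varphi$ is a torus of $N$. After conjugating $\varphi$ by an element of $R$, we may therefore assume that $\tau_\varphi$ commutes with $\tau$. Then $\tau_\varphi\tau^{-1}$ is a cocharacter centralising $e$ and $\tau$, so $h_\varphi-h\in\g^e(0)$. But also $h_\varphi-h=[e,f_\varphi-f]$, and Lemma \ref{l:basic}(d) gives $h_\varphi=h$.

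Put $v=f_\varphi-f$. Then $[e,v]=0$ and $[h,v]=-2v$. The weights on $\g^e$ lie between $0$ and $2p-3$, so $v\in\g^e(p-2)$. Now $f$ and $f_\varphi$ are both conjugate to $e$, the orbit $G\cdot f$ is stable under non-zero scalars, and
\[
t^2\Ad\tau(t)(f+v)=f+t^pv.
\]
Hence the line $f+kv$ lies in $G\cdot f$. By Lemma \ref{l:basic}(b) we have $v=[z,f]$, and we may take $z\in\g(p)$. As $[h,z]=0$, we get $0=[e,v]=[[e,z],f]$. So $[e,z]\in\g^f\cap\g(p+2)=0$.

Choose a maximal torus containing the image of $\tau$, write $z=\sum c_\alpha e_\alpha$ in terms of root vectors, and let $g=\prod x_\alpha(c_\alpha)$ in any order. Then $\Ad g-1-\ad z$ raises weights by at least $2p$. Since $\g(\geq2p-2)=0$, this operator kills $e$, $h$ and $f$. Therefore $\Ad g$ maps $(e,h,f)$ to $(e,h,f+v)$. Replacing $\psi$ by a conjugate, we now have $d\varphi=d\psi$.

For $s\in S$, the elements $\varphi(s)$ and $\psi(s)$ act in the same way on $\s$. So $\varphi'(s)=\psi(s)^{-1}\varphi(s)$ lies in $C_G(\s)$, and by connectedness in $C_G(\s)^\circ$. By (a), $\varphi'$ is a homomorphism commuting with $\psi$, and $d\varphi'=0$.

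(c) If $\varphi'$ were non-trivial, $\varphi$ would have a weight at least $2p$ on $\Lie\varphi'(S)$.
\end{proof}

Call a tame homomorphism $\psi$ \emph{hereditary} if every non-zero element of $\overline{G\cdot e_\psi}$ has the form $e_\theta$ with $\theta$ tame.

\begin{thm}\label{t:factor}
Let $\psi$ be tame and hereditary, and let $\varphi:S\to G$ be a homomorphism with $u_\varphi=u_\psi$. Then $\varphi=\prod_{i=1}^m\theta_i\sigma^{j_i}$, where the $\theta_i$ are pairwise commuting tame homomorphisms whose product is conjugate to $\psi$, and $m\leq\dim\g^e(2)$. In particular, if $\dim\g^e(2)=1$ then $\nu(u_\psi)=1$.
\end{thm}

\begin{proof}
Write $\varphi=\prod_{i=1}^m\theta_i\sigma^{j_i}$ with the $\theta_i$ pairwise commuting and all $d\theta_i\neq0$. The number of factors is bounded by the rank of $G$, and we take it to be maximal. Put $\s_i=d\theta_i(\slt)$.

Fix $i$. Conjugating $u_\psi=\prod_l u_{\theta_l}$ by $\prod_{l\neq i}\tau_{\theta_l}(t)$ and letting $t\to0$, we see that $u_{\theta_i}$ is in the closure of the class of $u_\psi$. By Lemma \ref{l:limit}, heredity and Proposition \ref{p:rigid}(b), we have $\theta_i=\theta_{i,0}\cdot\theta_i'$ with $\theta_{i,0}$ tame and $d\theta_{i,0}=d\theta_i$. For $l\neq i$ the group $\theta_l(S)$ centralises $\s_i$. By Proposition \ref{p:rigid}(a) it commutes with $\theta_{i,0}$, and hence with $\theta_i'$. The maximality of $m$ now shows that $\theta_i'$ is trivial. So every $\theta_i$ is tame.

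Let $\chi=\prod\theta_i$, so that $u_\chi=u_\psi$ and $e_\chi=\sum e_{\theta_i}$. The $e_{\theta_i}$ have distinct weights for the torus generated by the $\tau_{\theta_i}$, so they are linearly independent and $e_\chi\neq0$. As before, $\chi=\chi_0\cdot\chi'$ with $\chi_0$ tame and $d\chi_0=d\chi$. Each map $d\theta_i:\slt\to\g$ is $S$-equivariant for the action through $\chi$. By Lemma \ref{l:basic}(c) it is also equivariant for the action through $\chi_0$. Thus $\chi'(S)$ centralises each $\s_i$, and so each $\theta_i(S)$ by Proposition \ref{p:rigid}(a). Hence $\chi'$ commutes with both $\chi$ and $\chi_0$. Its image is therefore abelian, and so trivial.

We have shown that $\chi$ is tame. By Lemma \ref{l:limit}, each of $e_\chi$ and $e_\psi$ lies in the closure of the orbit of the other. So they are conjugate, and $\chi$ is conjugate to $\psi$ by Proposition \ref{p:rigid}(c). Finally, the $e_{\theta_i}$ centralise $e_\chi$ and have weight $2$ for $\tau_\chi$, which gives the bound on $m$.
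\end{proof}

To apply this in good characteristic, we recall the following facts from \cite[Theorems 1.1, 1.2]{Se}, \cite{Mc1,Mc2} and \cite[\S5]{Ja2}.

\begin{prop}\label{p:good}
Let $G$ be $\GL_n(k)$, or a simply connected simple group not of type $A$ for which $p$ is good. Every element of order $p$ is $u_\psi$ for some good $\psi$, and every non-zero $e\in\g$ with $e^{[p]}=0$ is $e_\psi$ for some good $\psi$. If $\psi$ is good, then $\g$ is tilting and $C_G(e_\psi)\cap C_G(\tau_\psi)$ is reductive. Moreover $\tau_\psi$ is given by the weighted Dynkin diagram which the class of $u_\psi$ has in characteristic $0$.
\end{prop}

\begin{lemma}\label{l:her}
For $G$ as in Proposition $\ref{p:good}$, every tame homomorphism $\psi$ is hereditary.
\end{lemma}

\begin{proof}
Let $0\neq e_0\in\overline{G\cdot e}$. We may assume that $e_0\in\g(\geq2)$. Then $(\ad e_0)^{p-1}\g$ lies in $\g(\geq1)$, and so consists of nilpotent elements. Since $e_0^{[p]}=0$, we have $e_0=e_\theta$ with $\theta$ good.

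Suppose that $\theta$ is not tame. Then the weight space $V$ of $\tau_\theta$ in $\g$ of weight $2-2p$ is non-zero. Put $I=(\ad e_0)^{p-1}V$ and $C=(C_G(e_0)\cap C_G(\tau_\theta))^\circ$. The space $I$ has weight $0$ and centralises $e_0$. By Lemma \ref{l:basic}(a),(b), it is a non-zero $C$-stable subspace of $\Lie C$. So for a maximal torus $T$ of the reductive group $C$, it contains a non-zero element of $\Lie T$ or a root vector $e_\beta$. In the second case it contains $[e_\beta,e_{-\beta}]\in\Lie T$, which is non-zero as $p$ is odd. Either way $I$ contains a non-zero semisimple element, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:uniform}$(b)]
As $d_2(u)\neq0$, the prime $p$ is odd. Homomorphisms from $S$ lift to the simply connected cover, and in type $A$ we may pass to $\GL_n(k)$. A good $\psi$ with $u_\psi=u$ is tame by Proposition \ref{p:good}, and $\dim\g^e(2)=d_2(u)-d_4(u)$ by Lemma \ref{l:basic}(a). By Lemma \ref{l:her} and Theorem \ref{t:factor}, every $A_1$-subgroup containing $u$ has the stated form. Conversely these subgroups contain $u$, because $\sigma$ fixes $x(1)$.
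\end{proof}

Thus in good characteristic $\nu(u)=1$ whenever
\begin{equation}\label{e:crit}
d_2(u)-d_4(u)=1\quad\text{and}\quad d_{2p-2}(u)=0.
\end{equation}
In the corresponding characteristic $0$ decomposition of $\g$ under $\slt$, the number $d_2(u)-d_4(u)$ is the multiplicity of the $3$-dimensional module.

\section{Classical Groups}\label{sec:cl}

By Proposition \ref{p:two} we may assume that $p$ is odd. We take $G$ to be $\SL(V)$, $\Sp(V)$ or $\SO(V)$.

\begin{lemma}\label{l:cldec}
An element $u$ of order $p$ which does not appear in Table $\ref{tab:cl}$ is decomposable.
\end{lemma}

\begin{proof}
Decompose $V$ into indecomposable $\langle u\rangle$-modules if $G=\SL(V)$, and into orthogonally indecomposable ones otherwise. In $\Sp(V)$ the summands are $J_a$ with $a$ even and $J_a^2$ with $a$ odd, and in $\SO(V)$ the parities are reversed. If two summands are non-trivial, then $u$ is decomposable by Proposition \ref{p:PST}(a). The remaining elements missing from the table are as follows.
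\begin{enumerate}[(a)]
\item $(J_3+J_1^r)$ with $r\geq1$ in $\SL(V)$ or $\SO(V)$. Here $J_3+J_1=J_2\otimes J_2$ is decomposable in $\SO_4(k)$.
\item $(J_3^2+J_1^r)$ with $r\geq2$ in $\Sp(V)$. This acts as $(J_3+J_1)$ in a subgroup $\GL_4(k)$ of $\Sp_8(k)$.
\item $(J_p^2+J_1^r)$ in $\Sp(V)$. Here $J_p^2=J_2\otimes J_p$ is decomposable in $\Sp_2(k)\otimes\SO_p(k)$.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{p:Jp}
Let $u\in\SL(V)$ act as $(J_p+J_1^r)$. If $r=0$ then $\nu(u)=1$. If $r\geq1$ and $p\geq5$ then $\nu(u)=3$.
\end{prop}

\begin{proof}
Let $S$ act on $V$ with $x(1)$ acting as $u$. On every subquotient of $V$, the element $u$ has at most one non-trivial block.

Suppose first that $V$ is semisimple. Then it has a single non-trivial summand. Now $J_2\otimes J_3$ has two non-trivial blocks, and it embeds in every tensor product of at least two non-trivial blocks other than $J_2\otimes J_2$. The latter equals $J_3+J_1$, which is excluded by our hypotheses. By Steinberg's tensor product theorem, the non-trivial summand is a twist of $L(p-1)$.

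Otherwise $V$ has a subquotient $M$ as in Proposition \ref{p:Ko}. Necessarily $c=p$, and so $r\geq1$. On the two composition factors of $M$ the ranks of $u-1$ are $1$ and $p-2$. Their sum is the rank of $u-1$ on $V$, so all other composition factors of $V$ are trivial. Since $-1\in S$ acts as $-1$ on $M$, the module $V$ is the direct sum of $M$ and a trivial module.

So up to twists and trivial summands $V$ is $L(p-1)$, $W(p)$ or $W(p)^*$, and all three occur when $r\geq1$. Their socles have dimensions $p$, $p-1$ and $2$, so for $p\geq5$ the three images are pairwise non-conjugate.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:classical}$]
In view of Lemmas \ref{l:dec} and \ref{l:cldec} and Proposition \ref{p:Jp}, it is enough to verify \eqref{e:crit} for the remaining entries of Table \ref{tab:cl} with $p$ odd.

We compute in characteristic $0$, writing $[a]$ for the irreducible $\slt$-module of dimension $a$. The module $[a]\otimes[a]=[2a-1]+[2a-3]+\dots+[1]$ contains $[3]$ once. This summand lies in $S^2[a]$ for even $a$ and in $\Lambda^2[a]$ for odd $a$. Omitting further trivial summands, we obtain the following.
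\[
\begin{array}{|c|c|c|c|c|}
\hline
G & u & \g & d_2(u)-d_4(u) & \text{largest weight}\\
\hline\hline
\rule{0pt}{2.5ex}\SL(V) & (J_a+J_1^r) & [a]\otimes[a]+2r[a] & 1+2r\delta_{a,3} & 2a-2\\
\Sp(V) & (J_a+J_1^r) & S^2[a]+r[a] & 1 & 2a-2\\
\Sp(V) & (J_a^2+J_1^r) & 3S^2[a]+\Lambda^2[a]+2r[a] & 1+2r\delta_{a,3} & 2a-2\\
\SO(V) & (J_a+J_1^r) & \Lambda^2[a]+r[a] & 1+r\delta_{a,3} & 2a-4\\
\SO(V) & (J_a^2+J_1^r) & 3\Lambda^2[a]+S^2[a]+2r[a] & 1 & 2a-2\\
\hline
\end{array}
\]
For the entries in question we have $a\leq p$ in the fourth row and $a<p$ in the others, and $r=0$ whenever $a=3$. So \eqref{e:crit} holds.
\end{proof}

\section{Exceptional Groups}\label{sec:exc}

Let $G$ be of exceptional type. Again we may assume that $p$ is odd. Let $u$ have order $p$ and be distinguished in the Levi subgroup $L$. By \eqref{e:levi} and Lemma \ref{l:dec}, we need only consider the case where $L'$ is simple. By Proposition \ref{p:PST}(b), either $p$ is good for $L'$, or $L=G=G_2$ and $p=3$. In the first case $\class(u)$ is the Bala--Carter label of $u$ in $L'$, with a tilde for short roots and primes for the two classes of Levi subgroups $A_5$ in $E_7$. This agrees with the notation of \cite{LS3}.

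\begin{prop}\label{p:exdec}
Suppose that $p$ is odd and that $u$ is not covered by Theorem $\ref{t:exceptional}${\rm(b)} or {\rm(c)}. Then $u$ is decomposable.
\end{prop}

\begin{proof}
Several of the embeddings below are also used in \cite[\S4]{PT}.

First let $(G,p)=(G_2,3)$. Both classes of root elements have $\nu=1$, by Proposition \ref{p:root} and the special isogeny. The only other classes of order $3$ are $(\tilde A_1)_3$ and $G_2(a_1)$. The regular unipotent elements of the subgroup $A_1\tilde A_1$ have $\nu=\infty$, so they lie in $G_2(a_1)$, as required. From now on $p$ is good for $L'$.

Suppose that $L'$ is classical. If $u$ is not regular in $L'$, then $\class(u)$ is $C_3(a_1)$ or $D_m(a_j)$. So $u$ has two non-trivial blocks of different sizes, and is decomposable. The regular cases to be considered lie in classical subsystem subgroups as follows, and Lemma \ref{l:cldec} applies to each.
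\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\rule{0pt}{2.7ex}\class(u) & A_2 & A_4 & A_6\text{ in }E_8 & \tilde A_1\text{ in }F_4 & \tilde A_2\text{ in }F_4,\ p=3\\
\hline
\text{subgroup} & A_3 & D_5 & D_7 & C_2 & C_3\\
\text{blocks} & (J_3+J_1) & (J_5^2) & (J_7^2) & (J_2^2) & (J_3^2)\\
\hline
\end{array}
\]

There is one more case with $L'$ classical, namely $A_6$ in $E_7$ with $p=7$. Let $z$ be a regular unipotent element of the subgroup $G_2C_3$. It is decomposable of order $7$. The $56$-dimensional module restricts to $G_2C_3$ as $(V_7\otimes V_6)\oplus V_{14}$, where $\Lambda^3V_6=V_{14}\oplus V_6$. On the first summand $z$ acts as $J_7\otimes J_6=J_7^6$. The $S$-module $\Lambda^3L(5)$ is tilting with Weyl factors of highest weights $9,5,3$, so it is $T(9)\oplus L(5)$. Hence $z$ acts on $V_{14}$ as $J_7^2$. By \cite[Table 7]{La1}, the only class with blocks $J_7^8$ is $A_6$.

Finally suppose that $L'$ is exceptional. With the exception of $E_7(a_2)$, each class to be considered meets a subsystem subgroup of $L'$ in the class shown below; see \cite[\S4]{La2}.
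\[
\begin{array}{|c|c||c|c|}
\hline
\rule{0pt}{2.7ex}G_2(a_1) & A_1+\tilde A_1 & E_8(a_3) & A_1+E_7\\
F_4(a_2) & A_1+C_3 & E_8(b_4) & A_1+E_7(a_1)\\
F_4(a_3) & A_2+\tilde A_2 & E_8(a_5) & D_8(a_1)\\
E_6(a_3) & A_1+A_5 & E_8(b_5) & A_2+E_6\\
E_7(a_3) & A_1+D_6 & E_8(a_6) & D_8(a_2)\\
E_7(a_4) & A_1+D_6(a_1) & E_8(b_6) & A_2+E_6(a_1)\\
E_7(a_5) & A_1+D_6(a_2) & E_8(a_7) & A_4+A_4\\
\hline
\end{array}
\]
The two classes in $D_8$ have blocks $(J_{13}+J_3)$ and $(J_{11}+J_5)$, and the others have non-trivial components in two simple factors. So all are decomposable.

The class $E_7(a_2)$ has order $p$ only for $p\geq13$. In that case take the product of the principal homomorphisms into the two factors of the subgroup $A_1F_4$ of $E_7$. We have $\Lie E_7=\Lie A_1\oplus\Lie F_4\oplus(V_3\otimes V_{26})$. So this product has the character of a sum of Weyl modules of highest weights $22,18,16,14,14,10,10,8,6,2,2$. It is therefore good, and these weights identify its unipotent class as $E_7(a_2)$.
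\end{proof}

Table \ref{tab:wts} gives the highest weights of $\slt$ on $\g$ in characteristic $0$ for the remaining classes, with exponents denoting multiplicities. They are determined by the weighted Dynkin diagrams, and are one less than the Jordan block sizes given in \cite{La1} for large $p$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{|c|c|l|}
\hline
$G$ & $\class(u)$ & highest weights on $\g$\\
\hline\hline
any & $A_1$ & $2$, and copies of $1$ and $0$\\
\hline
$G_2$ & $\tilde A_1$ & $3^2,2,0^3$\\
 & $G_2$ & $10,2$\\
\hline
$F_4$ & $\tilde A_2$ & $4^7,2,0^{14}$\\
 & $B_2$ & $6,4^4,3^4,2,0^6$\\
 & $B_3$ & $10,6^5,2,0^3$\\
 & $C_3$ & $10,9^2,6,3^2,2,0^3$\\
 & $F_4(a_1)$ & $14,10^2,6,4,2$\\
 & $F_4$ & $22,14,10,2$\\
\hline
$E_7$ & $A_6$ & $12^3,10,8^3,6^5,4^3,2,0^3$\\
\hline
$E_8$ & $A_3$ & $6,4^{11},3^{32},2,0^{55}$\\
 & $D_4$ & $10,6^{26},2,0^{52}$\\
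 & $A_5$ & $10,9^2,8^7,6,5^{14},4^7,3^2,2,0^{17}$\\
 & $D_5$ & $14,10^9,8^7,6,4^8,2,0^{21}$\\
 & $A_7$ & $15^2,14,12^3,11^2,10,9^2,8^3,7^4,6,5^2,4^3,3^2,2,0^3$\\
 & $E_6(a_1)$ & $16,14,12^6,10^2,8^7,6,4^7,2,0^8$\\
 & $D_6$ & $18,15^4,14,10^6,9^4,6,5^4,2,0^{10}$\\
 & $E_6$ & $22,16^7,14,10,8^7,2,0^{14}$\\
 & $D_7$ & $22,21^2,18,15^2,14,12^3,11^2,10,9^2,6,3^2,2,0^3$\\
 & $E_7(a_1)$ & $26,22,21^2,18,16,15^2,14,11^2,10^2,6,5^2,2,0^3$\\
 & $E_8(a_4)$ & $28,26,22^2,18^2,16,14^3,10^2,8,6,4,2$\\
 & $E_7$ & $34,27^2,26,22,18,17^2,14,10,9^2,2,0^3$\\
 & $E_8(a_2)$ & $38,34,28,26,22^2,18,16,14,10,6,2$\\
 & $E_8(a_1)$ & $46,38,34,28,26,22,18,14,10,2$\\
 & $E_8$ & $58,46,38,34,26,22,14,2$\\
\hline
\end{tabular}
\caption{Characteristic $0$ decompositions of $\g$}\label{tab:wts}
\end{table}

The largest weight in each row already occurs in $\Lie L'$, except for $\tilde A_1$ in $G_2$ and $A_7$ in $E_8$, where the largest weights in $\Lie L'$ are $2$ and $14$.

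\begin{prop}\label{p:exgood}
If $p$ is good for $G$ and $u$ is as in Theorem $\ref{t:exceptional}${\rm(b)}, then $u$ satisfies \eqref{e:crit}. Hence $\nu(u)=1$.
\end{prop}

\begin{proof}
The weight $2$ has multiplicity one in every row of Table \ref{tab:wts}. The classes of $E_6$ and $E_7$ not displayed there lie in displayed classes of $E_8$ with the same label, up to primes. Since the smaller Lie algebra is a submodule of $\Lie E_8$ containing $\Lie L'$, they too have this multiplicity, and they have the same largest weight.

As $u$ has order $p$, the largest weight is at most $2p-2$. The only largest weights in the table which equal $2p-2$ for an odd prime $p$ are $4$ and $12$. These give the two triples excluded in Theorem \ref{t:exceptional}(b).
\end{proof}

\begin{prop}\label{p:E8}
Let $G=E_8$, $p=5$ and $\class(u)=A_3$. Then $\nu(u)=1$.
\end{prop}

\begin{proof}
Let $M$ be a Levi subgroup of one of the types
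\begin{equation}\label{e:list}
A_1,\quad A_1^2,\quad A_1^3,\quad A_1^4,\quad A_2,\quad A_2A_1,\quad A_2A_1^2,\quad A_3.
\end{equation}
Then $M'$ is a direct product of groups $\SL_m(k)$ with $m\leq4$. Define $\psi_M:S\to M'$ by using $L(m-1)$ in each factor. We show that $\psi_M$ is tame.

The module $\g$ is an irreducible Weyl module for $G$, so it is tilting for $G$, and hence for $M'$ by \cite[II.4.24]{Ja1}. Every indecomposable tilting $M'$-module is a summand of a tensor product of exterior powers of the natural modules of the factors. As $m<p$, it is therefore a summand of a tensor product of the natural modules themselves. These are tilting for $\psi_M$, so $\g$ is as well.

Normalise the invariant form so that roots and coroots have squared length $2$. The cocharacter of $\psi_M$ then has squared length $\sum m(m^2-1)/3\leq20$. So its weights on $\g$ are at most $\sqrt{40}<7=2p-3$, and $\psi_M$ is tame.

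Now let $\psi=\psi_M$ with $M$ of type $A_3$, so that $u_\psi$ is conjugate to $u$. By Lemma \ref{l:basic} and Table \ref{tab:wts}, we have $\dim\g^e(2)=1$ and $\dim C_G(e)=100$. The nilpotent orbits of $E_8$ in characteristic $5$ have the same labels and dimensions as in characteristic $0$; see \cite{HS} and \cite[Table 22.1.1]{LS3}. The non-zero ones with centraliser of dimension at least $100$ are those of the regular nilpotent elements of the Levi subalgebras \eqref{e:list}, that is, of the elements $e_{\psi_M}$. Hence $\psi$ is hereditary, and Theorem \ref{t:factor} gives $\nu(u)=1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:exceptional}$]
Part (a) is in Proposition \ref{p:two}, and (c) is in Proposition \ref{p:PST}. The last assertion follows from Propositions \ref{p:two} and \ref{p:exdec} and Lemma \ref{l:dec}. For good $p$, part (b) is Proposition \ref{p:exgood}.

Let $p$ be odd and bad, with $u$ as in (b). Then $p$ is good for $L'$, so the weights of $u$ on $\Lie L'$ are at most $2p-2$. By Table \ref{tab:wts}, either $u$ is a long root element, or $u$ is a short root element of $G_2$ with $p=3$, or $(G,p,\class(u))=(E_8,5,A_3)$. These cases are covered by Proposition \ref{p:root}, the special isogeny and Proposition \ref{p:E8}.
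\end{proof}

\begin{proof}[Proof of Corollary $\ref{c:dec}$ and Theorem $\ref{t:uniform}$(a)]
By Proposition \ref{p:two}, Lemma \ref{l:cldec} and Proposition \ref{p:exdec}, every element for which Theorems \ref{t:classical} and \ref{t:exceptional} give no finite value is decomposable. With Lemma \ref{l:dec}, this proves the corollary.

Let $p$ be good. We know that \eqref{e:crit} implies $\nu(u)=1$, and the two theorems show that regular elements of order $p$ have $\nu(u)=1$. Conversely, we have verified \eqref{e:crit} for every element with $\nu(u)=1$, apart from the regular elements of type $A_{p-1}$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{c:Ru}$]
If $p$ is good, every $A_1$-subgroup containing $u$ is conjugate to a good one, and \cite[Theorem 1.1]{Se} applies. In general $C_G(u)$ is transitive on these subgroups, because each has a single class of non-identity unipotent elements. So it suffices to find one such subgroup $X$ with $C_G(u)=R_u(C_G(u))\,C_G(X)$.

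Let $p$ be bad. After applying a special isogeny if necessary, either $u\in U_\alpha$ is a long root element or we are in the situation of Proposition \ref{p:E8}.

In the first case write $N_G(U_\alpha)=QM$ as in Proposition \ref{p:root}. Then $C_G(u)=Q\,C_M(U_\alpha)$, and $C_M(U_\alpha)$ centralises $X=\langle U_\alpha,U_{-\alpha}\rangle$.

In the second case $C_G(u)$ is connected, with reductive quotient of type $B_5$, by \cite[Table 22.1.1]{LS3}. The group $X=\psi(S)$ lies in the first factor of $B_2B_5\subseteq D_8$, and so $C_G(X)$ contains a subgroup $B_5$. This completes the proof.
\end{proof}

\begin{thebibliography}{GPST}

\bibitem[GP]{GP} S.\,M. Goodwin and R. Pengelly, \emph{On $\slt$-triples for classical algebraic groups in positive characteristic}, arXiv:2108.04286.

\bibitem[GPST]{GPST} S.\,M. Goodwin, R. Pengelly, D.\,I. Stewart and A.\,R. Thomas, \emph{Monogamous subvarieties of the nilpotent cone}, arXiv:2406.20025.

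\bibitem[Go]{Go} D. Gorenstein, \emph{Finite groups}, Harper and Row, 1968.

\bibitem[HS]{HS} D.\,F. Holt and N. Spaltenstein, \emph{Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 330--350.

\bibitem[Ja1]{Ja1} J.\,C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ja2]{Ja2} J.\,C. Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. \textbf{228}, Birkh\"auser, 2004, 1--211.

\bibitem[Ko]{Ko} M. Korhonen, \emph{Unipotent elements forcing irreducibility in linear algebraic groups}, J. Group Theory \textbf{21} (2018), 365--396.

\bibitem[Kos]{Kos} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[La1]{La1} R. Lawther, \emph{Jordan block sizes of unipotent elements in exceptional algebraic groups}, Comm. Algebra \textbf{23} (1995), 4125--4156.

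\bibitem[La2]{La2} R. Lawther, \emph{Unipotent classes in maximal subgroups of exceptional algebraic groups}, J. Algebra \textbf{322} (2009), 270--293.

\bibitem[LT]{LT} R. Lawther and D.\,M. Testerman, \emph{$A_1$ subgroups of exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{141} (1999), no.~674.

\bibitem[LS1]{LS1} M.\,W. Liebeck and G.\,M. Seitz, \emph{Subgroups generated by root elements in groups of Lie type}, Ann. of Math. \textbf{139} (1994), 293--361.

\bibitem[LS2]{LS2} M.\,W. Liebeck and G.\,M. Seitz, \emph{Variations on a theme of Steinberg}, J. Algebra \textbf{260} (2003), 261--297.

\bibitem[LS3]{LS3} M.\,W. Liebeck and G.\,M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Amer. Math. Soc., 2012.

\bibitem[LiT]{LiT} A.\,J. Litterick and A.\,R. Thomas, \emph{Complete reducibility in good characteristic}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5279--5340; corrected version arXiv:1505.00939.

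\bibitem[Mc1]{Mc1} G.\,J. McNinch, \emph{Sub-principal homomorphisms in positive characteristic}, Math. Z. \textbf{244} (2003), 433--455.

\bibitem[Mc2]{Mc2} G.\,J. McNinch, \emph{Optimal $\SL(2)$-homomorphisms}, Comment. Math. Helv. \textbf{80} (2005), 391--426.

\bibitem[MT]{MT} G.\,J. McNinch and D.\,M. Testerman, \emph{Completely reducible $\SL(2)$-homomorphisms}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4489--4510.

\bibitem[PT]{PT} R. Pengelly and D.\,M. Testerman, \emph{Unicity of $A_1$-subgroups associated to unipotent elements in simple algebraic groups}, arXiv:2311.12512.

\bibitem[PST]{PST} R. Proud, J. Saxl and D.\,M. Testerman, \emph{Subgroups of type $A_1$ containing a fixed unipotent element in an algebraic group}, J. Algebra \textbf{231} (2000), 53--66.

\bibitem[Se]{Se} G.\,M. Seitz, \emph{Unipotent elements, tilting modules, and saturation}, Invent. Math. \textbf{141} (2000), 467--502.

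\bibitem[Te]{Te} D.\,M. Testerman, \emph{$A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups}, J. Algebra \textbf{177} (1995), 34--76.

\bibitem[Th]{Th} A.\,R. Thomas, \emph{Irreducible $A_1$ subgroups of exceptional algebraic groups}, J. Algebra \textbf{447} (2016), 240--296.

\end{thebibliography}

\end{document}
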